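\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Aut}{{\rm Aut}}
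\newcommand{\Li}{{\rm Li}}

\begin{document}

\title[Direct factors of weight one]{Nilpotence of Chern classes of direct
factors of Gau{\ss}-Manin bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sW$ be a complex direct factor of a Gau{\ss}-Manin bundle of weight
one. If enough Galois conjugates of $\sW$ are unitary, an explicit external
power of $\ch(\sW)-\rk(\sW)$ is zero in the rational Chow ring. We deduce the
conjecture of Esnault and Harris up to smash-nilpotence for a class of Shimura
varieties over arbitrary totally real fields. We also obtain new cases of
vanishing for Gau{\ss}-Manin bundles of arbitrary weight.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth connected quasi-projective complex variety, and write
$CH^\bullet(S)$ for its Chow ring \emph{with rational coefficients}. A complex
local system $\W$ on $S$ defines an algebraic bundle $\sW$ with a regular
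singular connection (\cite{D}). If $f:X\to S$ is smooth and projective,
$R^if_*\C$ defines the Gau{\ss}-Manin bundle $\sH^i$. Esnault asked whether
$\ch(\sH^i)$ always lies in $CH^0(S)$ (\cite{E}, \cite{EV}). For $i=1$ this is
a theorem of Mumford for curves (\cite{Mu}) and of van der Geer for abelian
varieties (\cite{vdG}), which Esnault and Viehweg extended across the boundary
(\cite{EV}). In higher weights, the Riemann-Roch theorem only controls the
alternating sum of the $\sH^i$ (see \cite{IS}).

Already in weight one, the question is open for the direct factors of $\sH^1$,
such as the eigenbundles of a field of endomorphisms. These are basic examples
of flat automorphic bundles. Esnault and Harris conjectured that the Chern
classes of all flat automorphic bundles on a Shimura variety vanish in the Chow
ring, and proved this in continuous $\ell$-adic cohomology for projective
Shimura varieties (\cite{EH}). Wedhorn and Ziegler proved the analogue in
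characteristic $p$ for Shimura varieties of Hodge type (\cite{WZ}). In
characteristic $0$, the fixed point formula separates the eigenbundles of a
field which is \emph{abelian} over $\Q$, as in the work of Maillot and
R\"ossler (\cite{MR}). That argument rests on automorphisms of finite order,
and it does not distinguish two embeddings of a number field which agree on
its largest abelian subfield.

This article deals with non-abelian fields. We say that a complex local system
is \emph{of weight one} if it is a direct factor of $R^1f_*\C$ for an abelian
scheme $f:X\to S$. Such a system $\W$ is semisimple, and the traces of its
monodromy lie in a number field $K\subset\C$. So it has a conjugate
$\W^\sigma$ for each embedding $\sigma:K\to\C$. For any number field $K$ we
denote by $K_0$ its largest subfield which is abelian over $\Q$. Our main
result is

\begin{thm}\label{mainthm}
Let $\W$ be of weight one, with traces in $K$, and let $m=[K:K_0]$. Assume that
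each embedding of $K_0$ has at most one extension $\sigma$ to $K$ for which
$\W^\sigma$ is not unitary. Then
$$
\big(\ch(\sW)-\rk(\sW)\big)^{\times m}=0\ \in CH^\bullet(S^m).
$$
Moreover, for all $w\geq 1$,
$$
\sum_{\sigma|_{K_0}={\rm id}}\ch\big((\sW^\sigma)^{\otimes w}\big)\in CH^0(S).
$$
\end{thm}

For $K=\Q$ the assumption is empty and one finds van der Geer's theorem. A
cycle is \emph{smash-nilpotent} if one of its external powers vanishes. Such a
cycle is zero in every Weil cohomology. Voevodsky conjectured that all
numerically trivial cycles on a smooth projective variety are smash-nilpotent
(\cite{V}). Theorem \ref{mainthm} implies that $\ch_k(\sW)$ is smash-nilpotent
for $k\geq1$.

The assumption holds on many Shimura varieties. Let $F$ be a totally real
field, and let $G$ be one of the following simply connected groups over $F$. We
attach to it a field $K$ of degree at most $2$ over $F$.
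\begin{itemize}
\item[(A)] A special unitary group of degree $N\geq3$, relative to a CM
extension $K$ of $F$.
\item[(B)] The spin group of a quadratic space of odd dimension $\geq5$, with
$K=F$.
\item[(C)] A form of ${\rm Sp}_{2g}$, with $K=F$.
\item[(D)] The spin group of a quadratic space of even dimension $\geq6$ and
signed discriminant $\Delta$, with $K=F(\sqrt\Delta)$.
\end{itemize}
At each real place, $G$ is supposed to be either compact or, respectively,
${\rm SU}(p,q)$, ${\rm Spin}(n,2)$, ${\rm Sp}_{2g}(\R)$, ${\rm Spin}(n,2)$. Let
$D$ be the corresponding hermitian symmetric domain, let $\Lambda\subset G(F)$
be a torsion free arithmetic subgroup, and let $S=\Lambda\backslash D$. We
assume:
\begin{itemize}
\item[1.] $K=F\cdot K_0$.
\item[2.] Above each real place of $F_0$ there is at most one place of $F$
where $G$ is not compact.
\item[3.] $S$ is projective.
\end{itemize}
Condition 1 is empty in cases (B) and (C), and it holds in case (A) if $K$
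contains an imaginary quadratic field. Condition 2 holds if there is only one
non-compact place. Condition 3 follows from 2 unless $F=F_0$. A representation
$\xi$ of $({\rm Res}_{F/\Q}G)_\C$ gives a flat automorphic bundle $\sV_\xi$ on
$S$. The tautological ring $\sT\subset CH^\bullet(S)$ is generated by the Chern
classes of all automorphic bundles, flat or not.

\begin{thm}\label{thm:taut}
For all $\xi$ and all $k\geq1$, the class $\ch_k(\sV_\xi)$ is smash-nilpotent.
Consequently Voevodsky's conjecture holds for the classes in $\sT$, and the
quotient of $\sT$ by the smash-nilpotent classes is the cohomology ring of the
compact dual of $D$.
\end{thm}

No assumption on the Galois group of $F$ is made here. If this group is large,
we obtain vanishing modulo rational equivalence. Call $F$ \emph{generic} if
$\Aut(\C/K_0)$ induces all the permutations of the real places of $F$ which
preserve their restrictions to $F_0$. This is the case if $F$ has degree
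$d\geq3$ and Galois group $\mathfrak S_d$, and $K_0$ is $\Q$ or imaginary
quadratic.

\begin{thm}\label{thm:exact}
Assume that $F$ is generic and that $\xi$ is defined over $\Q$. Then
$\ch_k(\sV_\xi)=0\in CH^k(S)$
\begin{itemize}
\item[(i)] for all $k\geq1$ in case {\rm (A)}, if the non-compact places have
signature $(N-1,1)$, so that $D$ is a ball or a product of balls;
\item[(ii)] for $1\leq k\leq7$ in cases {\rm (B)} and {\rm (C)}.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:GM}
Assume that $F$ is generic and that $D$ has rank at least $2$. Then, in the
cases {\rm (i)} and {\rm (ii)}, one has $\ch_k(\sH^i)=0$ for every smooth
projective family over $S$ and every weight $i$.
\end{cor}

So Esnault's question has a positive answer in all weights over these quotients
of products of at least two balls, and over the bases of type (B) or (C) of
rank at least $2$ and dimension at most $7$. We do not answer it over a general
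base. Nor do we prove the conjecture of Esnault and Harris itself: for $m>1$,
the vanishing of $\ch_k(\sW)$ in Theorem \ref{mainthm} remains open.

The idea of the proof is to compute the polynomial whose roots are the classes
$\ch(\sW^\sigma)-\rk(\sW)$. Its coefficients involve tensor products of several
conjugates of $\W$, which seem to have higher weight. But the conjugates in
each product are pairwise distinct, so at most one of them is not unitary. One
can therefore give the product a new Hodge structure, of weight one
(Proposition \ref{prop:ab}). The sum of these products has abelian traces, and
the fixed point formula applies to the resulting abelian scheme (Theorem
\ref{thm:cyc}). It shows that the polynomial is $T^m$.

Abelian schemes built from tensor products with one non-compact factor are
classical. They occur in Mumford's example \cite{Mu2} and in the work of Kuga,
Satake and Addington (\cite{Sa}, \cite{Ad}). The change of Hodge structure is
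close to van Geemen's half twist (\cite{vG}), and we perform it by the method
of Simpson (\cite{Si}, Theorem 5; see also \cite{CS}). What is new here is the
use of these families to obtain non-linear relations in the Chow ring.

\section{Some numerical computations}

\begin{lem}\label{lem:newton}
Let $B$ be a commutative $\Q$-algebra, $O$ a set with $m$ elements, and
$M\subset B^O$ a $\Q$-subspace. Assume that for each $x=(x_\sigma)\in M$, the
elementary symmetric functions of the $x_\sigma$ vanish. Then for $r\geq1$ and
$x^{(1)},\ldots,x^{(r)}\in M$ one has
$$
\sum_{\sigma\in O}x^{(1)}_\sigma\cdots x^{(r)}_\sigma=0,
$$
and for $r\geq m$ each term of this sum is zero.
\end{lem}
\begin{proof}
For $x\in M$ one has $\prod_\sigma(T-x_\sigma)=T^m$. Setting $T=x_\sigma$ gives
$x_\sigma^m=0$, and Newton's identities give $\sum_\sigma x_\sigma^r=0$ for all
$r\geq1$. The general case follows from the identity
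$$
r!\,x^{(1)}\cdots x^{(r)}=\sum_{J\subset\{1,\ldots,r\}}(-1)^{r-|J|}
\Big(\sum_{j\in J}x^{(j)}\Big)^r
$$
in the algebra $B^O$.
\end{proof}

\begin{lem}\label{lem:sym}
Let $R$ be a commutative graded $\Q$-algebra with $R^0=\Q$. For $a\in R$, let
$a^{(i)}\in R^{\otimes m}$ be its image in the $i$-th factor. The algebra
$(R^{\otimes m})^{\mathfrak S_m}$ is generated by the sums $\sum_ia^{(i)}$,
with $a$ homogeneous of positive degree.
\end{lem}
\begin{proof}
The invariants are spanned by $1$ and the elements
$$
[a_1,\ldots,a_r]=\sum_{i_1,\ldots,i_r\ {\rm distinct}}
a_1^{(i_1)}\cdots a_r^{(i_r)},
$$
with $a_j$ homogeneous of positive degree. One concludes by induction on $r$,
since
$$
[a_1,\ldots,a_r]=[a_1,\ldots,a_{r-1}]\cdot[a_r]
-\sum_{j<r}[a_1,\ldots,a_ja_r,\ldots,a_{r-1}].\qedhere
$$
\end{proof}

Let $H$ be one of the complex groups ${\rm SL}_N$, ${\rm Spin}_{2r+1}$,
${\rm Sp}_{2r}$, ${\rm Spin}_{2r}$, of type A, B, C, D. Let $R(H)$ be the graded
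ring of Weyl group invariants in the symmetric algebra over $\Q$ of the weight
lattice. A representation $\eta$ with weights $\lambda$ has a Chern character
$\ch(\eta)=\sum e^\lambda$, with components $\ch_k(\eta)\in R(H)^k$. We call
\emph{basic} the standard representation and its dual in type A, the spin
representation in type B, the standard representation in type C, and the two
half-spin representations in type D.

\begin{lem}\label{lem:gen}
\begin{itemize}
\item[1.] The $\ch_k(\eta)$, with $\eta$ basic, generate the algebra $R(H)$.
\item[2.] The $\ch_k(\eta)$, with $\eta$ arbitrary, span the vector space
$R(H)^k$.
\item[3.] In types {\rm B} and {\rm C}, for $1\leq k\leq7$, the space $R(H)^k$
is spanned by the $\ch_k(\eta^{\otimes w})$, with $\eta$ basic and $w\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $y_i$ be the usual coordinates and $p_k=\sum y_i^k$. The ring $R(H)$ is
generated by the $p_k$ in type A, by the $p_{2k}$ in types B and C, and by the
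$p_{2k}$ and $y_1\cdots y_r$ in type D. So 1 is clear in types A and C. The
spin representation in type B, and the sum of the half-spin representations in
type D, have Chern character $s=\prod_i(e^{y_i/2}+e^{-y_i/2})$. One has
\begin{gather}\label{eq:spin}
\log(2^{-r}s)=\sum_{k\geq1}\frac{(2^{2k}-1)B_{2k}}{2k\,(2k)!}\,p_{2k},
\end{gather}
and the Bernoulli numbers $B_{2k}$ are not zero. In type D, the difference of
the Chern characters of the half-spin representations is
$\prod_i(e^{y_i/2}-e^{-y_i/2})$, whose lowest term is $y_1\cdots y_r$. This
proves 1.

The $k$-th powers of the weights span the $k$-th symmetric power of the weight
space, and the sum of the $e^{\lambda}$ over a Weyl group orbit is the Chern
character of a virtual representation. This proves 2.

For 3, let $x=\ch(\eta)-\dim\eta$. The span of the $\ch_k(\eta^{\otimes w})$
contains the component of degree $k$ of any power series in $x$. Put $\ell=x$
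in type C, and let $\ell$ be the series (\ref{eq:spin}) in type B. In both
cases $\ell$ is a power series in $x$, and
$$
\ell=b_2p_2+b_4p_4+b_6p_6+\cdots,\qquad b_j\neq0.
$$
Up to non-zero factors, the components of degree at most $7$ of $\ell$,
$\ell^2$ and $\ell^3$ are $p_2$, $p_4$, $p_6$, $p_2^2$, $p_2p_4$ and $p_2^3$.
They span $R(H)$ in degrees $1$ to $7$.
\end{proof}

\section{The family of abelian varieties attached to a local system}

In this section we characterize the local systems of weight one in a way which
is adapted to tensor products. For $g\in\Aut(\C)$ we write
$\W^g=\W\otimes_{\C,g}\C$. If $\W$ is semisimple with traces in $K$, the
isomorphism class of $\W^g$ depends only on $g|_K$. We say that $\W$ is
\emph{integral} if, in some basis, its monodromy has entries in the ring of
integers of a number field.

\begin{defn}
A complex local system $\W$ has \emph{length $\leq1$} if there are a flat
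non-degenerate hermitian form $h$ on $\W$ and a holomorphic subbundle
$E\subset\W\otimes\sO_S^{\rm an}$ such that $h$ is positive definite on $E$
and negative definite on $E^\perp$. We allow $E$ or $E^\perp$ to be zero.
\end{defn}

This means that $\W$ underlies a polarized complex variation of Hodge structure
with at most two Hodge types, which are adjacent. Unitary local systems have
length $\leq1$. The property is preserved by direct sums. It is also preserved
by the tensor product with a unitary system $(\U,h')$, as one sees by taking
$h\otimes h'$ and $E\otimes\U$.

\begin{prop}\label{prop:ab}
Let $L$ be a CM field and $\V$ a local system of finitely generated torsion
free $\sO_L$-modules. Assume that $\V_\sigma=\V\otimes_{\sO_L,\sigma}\C$ has
length $\leq1$ for all $\sigma:L\to\C$. Then there are a projective abelian
scheme $f:X\to S$ with an action of $\sO_L$ and an $\sO_L$-linear isomorphism
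$R^1f_*\Z\cong\V$.
\end{prop}
\begin{proof}
Choose $\delta\in L^*$ with $\bar\delta=-\delta$, and let $\Phi$ be the set of
embeddings with ${\rm Im}\,\sigma(\delta)>0$. Then
$\V\otimes\R=\bigoplus_{\sigma\in\Phi}\V_\sigma$. For $\sigma\in\Phi$, choose
$(h_\sigma,E_\sigma)$ as in the definition. Our hermitian forms are linear in
the first variable.

Let $\mathfrak h$ be the $\Q$-vector space of flat $L$-valued hermitian forms
on $\V\otimes\Q$, and $\mathfrak h_\sigma$ the real vector space of flat
hermitian forms on $\V_\sigma$. Taking monodromy invariants commutes with
extension of scalars, so
$\mathfrak h\otimes\R=\bigoplus_{\sigma\in\Phi}\mathfrak h_\sigma$.

A form $h'\in\mathfrak h_\sigma$ close to $h_\sigma$ can be written
$h'(x,y)=h_\sigma(bx,y)$, where $b$ is a flat endomorphism, self-adjoint for
$h_\sigma$ and close to $1$. The binomial series gives a flat self-adjoint
square root $a$ of $b$, and $h'(x,y)=h_\sigma(ax,ay)$. Thus the pair
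$(h',a^{-1}E_\sigma)$ again satisfies the definition. Since $\mathfrak h$ is
dense in $\mathfrak h\otimes\R$, we may assume that all the $h_\sigma$ come
from one form $h\in\mathfrak h$.

Let $J$ be the complex structure on the fibres of $\V\otimes\R$ which is
multiplication by $i$ on $E_\sigma$ and by $-i$ on $E_\sigma^\perp$. It
commutes with $L$. The flat form
$$
\psi(x,y)={\rm Tr}_{L/\Q}\big(\delta h(x,y)\big)
=\sum_{\sigma\in\Phi}2\,{\rm Re}\big(\sigma(\delta)h_\sigma(x,y)\big)
$$
is alternating and $J$-invariant, and $\psi(x,Jx)>0$ for $x\neq0$. The
$i$-eigenspace of $J$ in
$\V\otimes\C=\bigoplus_{\sigma\in\Phi}(\V_\sigma\oplus\V_{\bar\sigma})$ is
$$
\bigoplus_{\sigma\in\Phi}\big(E_\sigma\oplus\overline{E_\sigma^\perp}\big).
$$
The form $h_\sigma$ identifies $\V_{\bar\sigma}$ with $\V_\sigma^\vee$, and
$\overline{E_\sigma^\perp}$ with the annihilator of $E_\sigma$. So this
eigenspace is a holomorphic subbundle.

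Hence $\V$ is a polarizable variation of $\Z$-Hodge structures of type
$\{(1,0),(0,1)\}$, on which $\sO_L$ acts. By \cite{D2}, 4.4.3, the functor
$R^1f_*\Z$ is an anti-equivalence from polarizable abelian schemes over $S$ to
such variations.
\end{proof}

\begin{cor}\label{cor:crit}
A complex local system is of weight one if and only if it is integral and all
its conjugates have length $\leq1$.
\end{cor}
\begin{proof}
Suppose that $\W=\W_0\otimes_{\sO_E}\C$ for a number field $E\subset\C$, and
that all conjugates have length $\leq1$. Apply Proposition \ref{prop:ab} to
$L=\Q(i)$ and $\V=\W_0\otimes_\Z\Z[i]$. Both systems $\V_\sigma$ are isomorphic
to $\bigoplus_{\tau:E\to\C}\W^\tau$, so $\W$ is a direct factor of $R^1f_*\C$.

Conversely, $R^1f_*\Q$ is semisimple (\cite{D2}, 4.2.6). So each simple factor
of $R^1f_*\C$ is isomorphic to one defined over a number field $E$. That factor
contains a stable $\sO_E$-lattice, which becomes free after enlarging $E$. By
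\cite{D3}, 1.13, the variation $R^1f_*\C$ is a direct sum of tensor products
$\W_j\otimes M_j$, where the $\W_j$ are the simple factors, with polarized
complex variations of Hodge structure, and the $M_j$ are constant complex Hodge
structures. Hence each $\W_j$ has length $\leq1$. Finally, the conjugates of a
direct factor of $R^1f_*\C$ are again direct factors.
\end{proof}

\begin{cor}\label{cor:mult}
Let $\U$ be of weight one, with traces in a CM field $L\subset\C$. There are an
integer $e\geq1$ and a projective abelian scheme $f:X\to S$ with an action of
$\sO_L$ such that, for all $\sigma:L\to\C$, the $\sigma$-eigenspace of
$R^1f_*\C$ is isomorphic to $(\U^\sigma)^{\oplus e}$.
\end{cor}
\begin{proof}
Write $\U=\V\otimes_{\sO_E}\C$ with $L\subset E\subset\C$, and regard $\V$ as a
local system of $\sO_L$-modules. Then $\V_\sigma$ is the sum of the $\U^\tau$
over the $e=[E:L]$ extensions $\tau$ of $\sigma$. Each of them is isomorphic to
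$\U^\sigma$, and Proposition \ref{prop:ab} applies.
\end{proof}

\section{A cyclotomic version of the vanishing theorem}

In this section we treat the case $m=1$ of Theorem \ref{mainthm}. The argument
is the geometric part of the computation of Maillot and R\"ossler \cite{MR}. We
include it because we need the statement for local systems with abelian traces.

We use the following consequence of Thomason's fixed point formula (\cite{T};
see the generalised Gauss-Bonnet formula in \cite{MR}, section 4). Let
$f:X\to S$ be smooth and projective, and let $\gamma$ be an $S$-automorphism of
finite order whose fixed locus is finite and \'etale of degree $\nu$ over $S$.
For a bundle $\sV$ on $S$ on which $\gamma$ acts, with eigenbundles $\sV_z$,
put $\ch_\gamma(\sV)=\sum_zz\cdot\ch(\sV_z)$. Then
\begin{gather}\label{eq:GB}
\sum_{p,q}(-1)^{p+q}\ch_\gamma(R^qf_*\Omega^p_{X/S})=\nu\ \in CH^0(S)\otimes\C.
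\end{gather}

\begin{thm}\label{thm:cyc}
Let $\W$ be of weight one, with traces in an abelian number field $K$. Then
$\ch(\sW)\in CH^0(S)$.
\end{thm}
\begin{proof}
Fix $k\geq1$. It suffices to show that for each character $\chi$ of
${\rm Gal}(K/\Q)$ the class
$$
x(\chi)=\sum_{g\in{\rm Gal}(K/\Q)}\chi(g)\,\ch_k(\sW^g)\ \in CH^k(S)\otimes\C
$$
is zero. Each $\W^g$ carries a non-degenerate flat hermitian form, so its
complex conjugate is its dual. Hence $x(\chi)=0$ unless $\chi$ takes the value
$(-1)^k$ on complex conjugation, which we now assume. Put
$$
\U=\bigoplus_{g\in\ker\chi}\W^g.
$$

If $\chi$ is trivial, $\U$ has rational traces. By Corollary \ref{cor:mult} for
$L=\Q(i)$, a multiple of $\U$ is of the form $R^1f_*\C$. Then $x(\chi)=0$ by
the vanishing of $\ch_k(\sH^1)$ for abelian schemes (\cite{vdG}; \cite{EV},
Theorem 1.1).

Otherwise, regard $\chi$ as a primitive Dirichlet character of conductor
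$n\geq3$. Let $\zeta=e^{2\pi i/n}$ and $L=\Q(\zeta)$. The traces of $\U$ lie in
the fixed field $K_\chi\subset L$ of $\ker\chi$. Let $f:X\to S$ and $e$ be
given by Corollary \ref{cor:mult}, and let $\gamma$ be the automorphism of $X$
corresponding to $\zeta$. For $a\in(\Z/n)^*$, let $\sV_a\subset\sH^1$ be the
eigenbundle of $\gamma$ for the eigenvalue $\zeta^a$. Then
\begin{gather}\label{eq:xchi}
\sum_a\chi(a)\,\ch_k(\sV_a)=e\,[L:K_\chi]\,x(\chi).
\end{gather}

For $b\in(\Z/n)^*$ the endomorphism $1-\gamma^b$ is an isogeny, so
(\ref{eq:GB}) applies to $\gamma^b$. Since $\sH^i=\wedge^i\sH^1$, it says that
$$
\prod_a\prod_{y}(1-\zeta^{ab}e^y)\ \in CH^0(S)\otimes\C,
$$
where $y$ runs through the Chern roots of $\sV_a$. For $z\neq1$ one has
$$
\log\frac{1-ze^y}{1-z}=-\sum_{j\geq1}\Li_{1-j}(z)\frac{y^j}{j!},\qquad
\Li_{1-j}(z)=\Big(z\frac{d}{dz}\Big)^{j-1}\frac{z}{1-z}.
$$
Thus
$$
\sum_a\Li_{1-k}(\zeta^{ab})\,\ch_k(\sV_a)=0.
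$$
We multiply by $\bar\chi(b)$ and sum over $b$. As $\chi$ is primitive,
$$
\sum_b\bar\chi(b)\,\Li_s(\zeta^{ab})=\chi(a)\,\tau(\bar\chi)\,L(s,\chi),
$$
where $\tau(\bar\chi)\neq0$ is the Gau{\ss} sum. This is an identity of
Dirichlet series for ${\rm Re}\,s>1$, and it holds at $s=1-k$ by analytic
continuation. We find
$$
L(1-k,\chi)\sum_a\chi(a)\,\ch_k(\sV_a)=0.
$$
Since $\chi(-1)=(-1)^k$, the functional equation and the non-vanishing of
$L(k,\bar\chi)$ give $L(1-k,\chi)\neq0$. So $x(\chi)=0$ by (\ref{eq:xchi}).
\end{proof}

\section{Nilpotence of the Chern character of the direct factors of weight one}

In this section we prove Theorem \ref{mainthm}, in a form which allows several
local systems. Let $K\subset\C$ be a number field, and let $O$ be the set of
the $m=[K:K_0]$ embeddings $K\to\C$ which are the identity on $K_0$. Let
$\Sigma$ be a set of embeddings $K\to\C$ whose restrictions to $K_0$ are
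pairwise distinct. Denote by $\sC(K,\Sigma)$ the class of local systems $\W$ of
weight one on $S$, with traces in $K$, such that $\W^\sigma$ is unitary for all
$\sigma\notin\Sigma$. It contains the constant system $\C$. Put
$$
x_\sigma(\W)=\ch(\sW^\sigma)-\rk(\sW).
$$

\begin{prop}\label{prop:main}
For $r\geq1$ and $\W_1,\ldots,\W_r\in\sC(K,\Sigma)$ one has
$$
\sum_{\sigma\in O}x_\sigma(\W_1)\cdots x_\sigma(\W_r)=0\ \in CH^\bullet(S).
$$
If $r\geq m$, each term of the sum is zero.
\end{prop}
\begin{proof}
For $1\leq r\leq m$ consider
$$
\U=\bigoplus_{\sigma_1,\ldots,\sigma_r\in O\ {\rm distinct}}
\W_1^{\sigma_1}\otimes\cdots\otimes\W_r^{\sigma_r}.
$$
This local system is integral. For $g\in\Aut(\C)$, its conjugate $\U^g$ is the
sum of the products $\W_1^{g\sigma_1}\otimes\cdots\otimes\W_r^{g\sigma_r}$. The
embeddings $g\sigma_1,\ldots,g\sigma_r$ are distinct and agree on $K_0$, so at
most one of them lies in $\Sigma$. Thus each product has one factor of length
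$\leq1$ and all its other factors are unitary. Hence $\U^g$ has length $\leq1$,
and $\U$ is of weight one by Corollary \ref{cor:crit}.

If $g$ fixes $K_0$, it permutes $O$, and $\U^g\cong\U$. So the traces of $\U$
lie in $K_0$, and Theorem \ref{thm:cyc} gives
$$
\ch(\sU)=\sum_{\sigma_1,\ldots,\sigma_r\ {\rm distinct}}
\ch(\sW_1^{\sigma_1})\cdots\ch(\sW_r^{\sigma_r})\ \in CH^0(S).
$$
The same holds if some of the $\W_j$ are replaced by $\C$. By multilinearity,
\begin{gather}\label{eq:elem}
\sum_{\sigma_1,\ldots,\sigma_r\ {\rm distinct}}
x_{\sigma_1}(\W_1)\cdots x_{\sigma_r}(\W_r)
\end{gather}
lies in $CH^0(S)$. It has no component in codimension $0$, so it is zero.

Let $M\subset CH^\bullet(S)^O$ be the $\Q$-span of the vectors
$(x_\sigma(\W))_{\sigma\in O}$, for $\W\in\sC(K,\Sigma)$. The expression
(\ref{eq:elem}) is an $r$-linear form on $M$, and we have shown that it is
zero. Its restriction to the diagonal is $r!$ times the $r$-th elementary
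symmetric function. So Lemma \ref{lem:newton} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Sigma$ be the set of embeddings $\sigma$ for which $\W^\sigma$ is not
unitary. For the first assertion, apply Proposition \ref{prop:main} on $S^m$ to
the systems $\W_j={\rm pr}_j^*\W$, for $j=1,\ldots,m$, and take the term
$\sigma={\rm id}$. For the second, expand
$$
\ch\big((\sW^\sigma)^{\otimes w}\big)=\big(\rk(\sW)+x_\sigma(\W)\big)^w
$$
and apply Proposition \ref{prop:main} on $S$, with all $\W_j$ equal to $\W$.
\end{proof}

Let $\sN\subset CH^\bullet(S)$ be the set of smash-nilpotent classes, not
necessarily homogeneous.

\begin{cor}\label{cor:nil}
The set $\sN$ is a homogeneous ideal. It contains $\ch_k(\sW)$ for all $k\geq1$
and all $\W\in\sC(K,\Sigma)$.
\end{cor}
\begin{proof}
Suppose that $x^{\times a}=0$ and $y^{\times b}=0$. Each term in the expansion
of $(x+y)^{\times(a+b)}$ contains, up to a permutation of the factors,
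$x^{\times a}$ or $y^{\times b}$. Moreover
$(xz)^{\times a}=x^{\times a}\cdot z^{\times a}$. So $\sN$ is an ideal. If $x'$
is the component of lowest degree $d$ of $x$, then $x'^{\times a}$ is the
component of degree $ad$ of $x^{\times a}$. Hence $x'\in\sN$, and by induction
all components of $x$ lie in $\sN$. The last assertion now follows from Theorem
\ref{mainthm}.
\end{proof}

\section{Flat bundles on Shimura varieties}

In this section we prove Theorems \ref{thm:taut} and \ref{thm:exact} and
Corollary \ref{cor:GM}. We keep the notation $F$, $K$, $G$,
$S=\Lambda\backslash D$ and the assumptions 1--3 of the introduction. As $K_0$
is Galois over $\Q$, we may regard it as a subfield of $\C$.

For an embedding $v:F\to\R$, put $G_v=G\otimes_{F,v}\C$ and $R_v=R(G_v)$. Then
$({\rm Res}_{F/\Q}G)_\C=\prod_vG_v$. The inclusion of $\Lambda$ in this group
defines a flat principal bundle on $S$, which is algebraic since $S$ is
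projective. Its characteristic classes (\cite{EG}) form a homomorphism of
graded rings
$$
c:R=\bigotimes_vR_v\longrightarrow CH^\bullet(S),\qquad
c(\ch_k(\xi))=\ch_k(\sV_\xi).
$$

Let $\eta$ be a representation of $G_v$, and $\V_\eta$ the associated local
system. It is integral, because $\Lambda$ is arithmetic. Base change by
$g\in\Aut(\C)$ turns $\eta$ into a representation $g\eta$ of $G_{gv}$, and it
induces an isomorphism $R_v\to R_{gv}$. Since $\Lambda\subset G(F)$, one has
$$
(\V_\eta)^g\cong\V_{g\eta}.
$$
By assumption 1, any extension of $v$ to $K$ has image $K_v=v(F)\cdot K_0$.
Over $K$, the group $G$ is an inner form of the split group. So if $g$ fixes
$K_v$, then $g\eta\cong\eta$ and $g$ acts trivially on $R_v$. In particular
$\V_\eta$ has traces in $K_v$.

Let $\Sigma_v$ be the set of embeddings $\sigma:K_v\to\C$ such that $G$ is not
compact at $\sigma v$. If two of them agree on $K_0$, they agree on $v(F)$ by
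assumption 2, so they are equal. Thus the class $\sC(K_v,\Sigma_v)$ is defined.

\begin{lem}\label{lem:basic}
If $\eta$ is a basic representation of $G_v$, then
$\V_\eta\in\sC(K_v,\Sigma_v)$. In case {\rm (i)} of Theorem \ref{thm:exact},
the same holds for all exterior powers of the standard representation.
\end{lem}
\begin{proof}
The set of representations considered, for varying $v$, is stable under
$\Aut(\C)$. If $G$ is compact at $v$, then $\V_\eta$ is unitary. By Corollary
\ref{cor:crit}, it remains to see that $\V_\eta$ has length $\leq1$ if $G$ is
not compact at $v$.

The representations in question are the standard representation of
${\rm SU}(p,q)$ and its dual, the standard representation of
${\rm Sp}_{2g}(\R)$, the spin and half-spin representations of
${\rm Spin}(n,2)$, and the exterior powers for ${\rm SU}(N-1,1)$. All of them
belong to Satake's list (\cite{Sa}; \cite{D4}, 1.3). That is, the cocharacter
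attached to a point of $D$ acts on them with two weights, which differ by one.
So the homogeneous polarized complex variation of Hodge structure on $\V_\eta$
has two adjacent types. For the exterior powers, a negative line $l\subset\C^N$
gives the decomposition
$$
\wedge^j\C^N=(l\otimes\wedge^{j-1}l^\perp)\oplus\wedge^jl^\perp.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
By Lemma \ref{lem:basic} and Corollary \ref{cor:nil}, one has
$c(\ch_k(\eta))\in\sN$ for $k\geq1$ and all basic representations $\eta$ of all
$G_v$. By Lemma \ref{lem:gen}, 1, these $\ch_k(\eta)$ generate $R$. Hence
$c(R^{>0})\subset\sN$, which is the first assertion.

Let $R'\supset R$ be the ring of invariants under the Weyl group of the Levi
subgroup attached to a point of $D$. The characteristic classes of automorphic
bundles extend $c$ to a surjection $R'\to\sT$. By Borel's theorem, the rational
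cohomology ring of the compact dual $\check D$ is $R'/R^{>0}R'$. By
Hirzebruch's proportionality theorem (\cite{Hi}; see \cite{EH}, section 1), the
degrees on $S$ and on $\check D$ of the elements of $R'$ of degree $\dim S$
differ by a fixed non-zero factor.

Let $a\in R'$ be such that $c(a)$ is numerically trivial. Poincar\'e duality on
$\check D$ shows that $a\in R^{>0}R'$, hence $c(a)\in\sN$. Conversely, a
smash-nilpotent class is homologically trivial by the K\"unneth formula, so it
is numerically trivial. Thus $\sT/(\sT\cap\sN)\cong R'/R^{>0}R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The orbits $P$ of $\Aut(\C/K_0)$ on the real places of $F$ are the fibres of
the restriction to $F_0$. If $v\in P$, the map $\sigma\mapsto\sigma v$ is a
bijection from the set $O$ of $K_0$-embeddings of $K_v$ onto $P$. The
stabilizer of $v$ in $\Aut(\C/K_0)$ fixes $K_v$, so it acts trivially on $R_v$.
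We can therefore identify the rings $R_w$, for $w\in P$, with $R_v$, in such a
way that $\Aut(\C/K_0)$ acts on $R$ by permuting the factors. For $a\in R_v$ we
write $a^{(w)}\in R_w$ for the corresponding element.

As $\xi$ is defined over $\Q$, the element $\ch_k(\xi)\in R$ is invariant under
$\Aut(\C/K_0)$. As $F$ is generic, it is invariant under the product of the
symmetric groups of the orbits $P$. By Lemma \ref{lem:sym}, it is a polynomial
without constant term in the sums
$$
t_P(a)=\sum_{w\in P}a^{(w)},\qquad a\in R_v^j,\quad 1\leq j\leq k.
$$
It suffices to show that $c(t_P(a))=0$.

Let $\eta=\eta_1\otimes\cdots\otimes\eta_r$ be a tensor product of
representations of $G_v$ to which Lemma \ref{lem:basic} applies. Then
$c(t_P(\ch_j(\eta)))$ is the component of degree $j$ of
$$
\sum_{\sigma\in O}\ \prod_{i=1}^r\big(\dim\eta_i+x_\sigma(\V_{\eta_i})\big).
$$
By Proposition \ref{prop:main} it is zero for $j\geq1$.

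In case (i), the exterior powers generate the representation ring of
$G_v={\rm SL}_N$. So these $\ch_j(\eta)$ span $R_v^j$ for all $j$, by Lemma
\ref{lem:gen}, 2. In case (ii), they span $R_v^j$ for $1\leq j\leq7$, by Lemma
\ref{lem:gen}, 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GM}]
The group $G$ is simply connected and absolutely almost simple, and the sum of
its real ranks is at least $2$. By Margulis' superrigidity theorem (\cite{Ma},
Chapter VIII), any representation of $\Lambda$ on a finite dimensional
$\Q$-vector space agrees, on a subgroup $\Lambda'$ of finite index, with a
$\Q$-representation $\xi$ of ${\rm Res}_{F/\Q}G$. We apply this to the
monodromy of $R^if_*\Q$. On the finite \'etale covering
$S'=\Lambda'\backslash D$, the bundle $\sH^i$ becomes isomorphic to $\sV_\xi$.
Since $CH^\bullet(S)\to CH^\bullet(S')$ is injective, the corollary follows
from Theorem \ref{thm:exact} for $S'$.
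\end{proof}

\begin{remark}
In case (D), assumption 1 is only needed for the Euler classes $y_1\cdots y_r$.
Indeed, the sum of the two half-spin representations of $G_v$ always has traces
in $v(F)$, and Theorem \ref{mainthm} applies to it by assumption 2. By
(\ref{eq:spin}), the Chern classes of the flat bundles attached to the
quadratic space itself are therefore smash-nilpotent, at all real places and
for any discriminant.
\end{remark}

\begin{remark}
Suppose that we are in case (A) and that $D$ is the ball of dimension $n=N-1$.
The standard flat bundle $\sV$ at the non-compact place has trivial
determinant. Up to duality and a twist by a line bundle, it is an extension of
$T_S$ by $\sO_S$. So the component of degree $2m$ of the first identity in
Theorem \ref{mainthm} reads
$$
\big(2(n+1)\,c_2(S)-n\,c_1(S)^2\big)^{\times m}=0\ \in CH^{2m}(S^m),
\qquad m=[F:F_0].
$$
\end{remark}

\begin{thebibliography}{99}
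\bibitem{Ad} Addington, S.: Equivariant holomorphic maps of symmetric domains.
Duke Math. J. {\bf 55} (1987) 65--88.
\bibitem{CS} Corlette, K., Simpson, C.: On the classification of rank-two
representations of quasiprojective fundamental groups. Compos. Math. {\bf 144}
(2008) 1271--1331.
\bibitem{D} Deligne, P.: \'Equations diff\'erentielles \`a points singuliers
r\'eguliers. Lecture Notes in Math. {\bf 163}, Springer (1970).
\bibitem{D2} Deligne, P.: Th\'eorie de Hodge II. Publ. Math. IH\'ES {\bf 40}
(1971) 5--57.
\bibitem{D4} Deligne, P.: Vari\'et\'es de Shimura: interpr\'etation modulaire,
et techniques de construction de mod\`eles canoniques. Proc. Sympos. Pure Math.
{\bf 33}, part 2 (1979) 247--289.
\bibitem{D3} Deligne, P.: Un th\'eor\`eme de finitude pour la monodromie.
Discrete groups in geometry and analysis, Progr. Math. {\bf 67}, Birkh\"auser
(1987) 1--19.
\bibitem{EG} Edidin, D., Graham, W.: Characteristic classes in the Chow ring.
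J. Algebraic Geom. {\bf 6} (1997) 431--443.
\bibitem{E} Esnault, H.: Recent developments on characteristic classes of flat
bundles on complex algebraic manifolds. Jahresber. Deutsch. Math.-Verein.
{\bf 98} (1996) 182--191.
\bibitem{EH} Esnault, H., Harris, M.: Chern classes of automorphic vector
bundles. arXiv:1701.09073.
\bibitem{EV} Esnault, H., Viehweg, E.: Chern classes of Gau{\ss}-Manin bundles
of weight 1 vanish. arXiv:math/0201038.
\bibitem{vG} van Geemen, B.: Half twists of Hodge structures of CM-type.
J. Math. Soc. Japan {\bf 53} (2001) 813--833.
\bibitem{vdG} van der Geer, G.: Cycles on the moduli space of abelian
varieties. Moduli of curves and abelian varieties, Aspects Math. {\bf E33},
Vieweg (1999) 65--89.
\bibitem{Hi} Hirzebruch, F.: Automorphe Formen und der Satz von Riemann-Roch.
Symposium internacional de topolog\'ia algebraica, Mexico (1958) 129--144.
\bibitem{IS} Iyer, J., Simpson, C.: A relation between the parabolic Chern
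characters of the de Rham bundles. Math. Ann. {\bf 338} (2007) 347--383.
\bibitem{MR} Maillot, V., R\"ossler, D.: Conjectures on the logarithmic
derivatives of Artin $L$-functions II. arXiv:1808.03068.
\bibitem{Ma} Margulis, G. A.: Discrete subgroups of semisimple Lie groups.
Ergebnisse der Mathematik (3) {\bf 17}, Springer (1991).
\bibitem{Mu2} Mumford, D.: A note of Shimura's paper ``Discontinuous groups and
abelian varieties''. Math. Ann. {\bf 181} (1969) 345--351.
\bibitem{Mu} Mumford, D.: Towards an enumerative geometry of the moduli space
of curves. Arithmetic and geometry II, Progr. Math. {\bf 36}, Birkh\"auser
(1983) 271--328.
\bibitem{Sa} Satake, I.: Holomorphic imbeddings of symmetric domains into a
Siegel space. Amer. J. Math. {\bf 87} (1965) 425--461.
\bibitem{Si} Simpson, C.: Higgs bundles and local systems. Publ. Math. IH\'ES
{\bf 75} (1992) 5--95.
\bibitem{T} Thomason, R. W.: Une formule de Lefschetz en $K$-th\'eorie
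\'equivariante alg\'ebrique. Duke Math. J. {\bf 68} (1992) 447--462.
\bibitem{V} Voevodsky, V.: A nilpotence theorem for cycles algebraically
equivalent to zero. Internat. Math. Res. Notices (1995) 187--198.
\bibitem{WZ} Wedhorn, T., Ziegler, P.: Tautological rings of Shimura varieties
and cycle classes of Ekedahl-Oort strata. Algebra Number Theory {\bf 17} (2023)
923--980.
\end{thebibliography}

\end{document}
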